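\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\begin{document}

\begin{center}
{\Large\bf The Cosmological Constant of Three-Dimensional Gravity\\[4pt]
Coupled to Walls and Particles is Quantized}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
In one dimension the gravitational constraint forces the cosmological constant $\Lambda$ into the energy spectrum of matter. Govaerts asked whether such a rule survives in higher dimensions. We show that it does in $2+1$ Einstein gravity, without any symmetry reduction. Space is a disc bounded by $N\ge3$ walls of positive tension. These meet at particles, each of which may carry an arbitrary quantum system with discrete spectrum. For $\Lambda<0$ an open set of solutions is nonsingular and periodic in time. All of them have the same action per cycle, which we find in closed form, and they support physical states only for explicit discrete values of $\Lambda$ fixed by the matter energies. Near the static solution the theory reduces exactly to $N-2$ oscillators with one constraint. For three equal masses we obtain the complete spectrum below an explicit threshold. For $N\ge5$ the reduced phase space contains a sphere whose area depends on $\Lambda$. The rule then also binds reduced phase space quantization, and no global gauge fixing exists.
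\end{abstract}

\section{Introduction}

The cosmological constant enters general relativity as a free parameter, but the quantum constraints need not have solutions for all its values. Govaerts \cite{Gov}, generalizing an example of Fujikawa \cite{Fuj}, showed that in one dimension they have solutions only when $\Lambda$ is an energy level of the matter system. He left the extension to higher dimensions open. The difficulty is that the geometry then has its own dynamics and one Hamiltonian constraint at each point, so that $\Lambda$ is no longer equated to a matter Hamiltonian.

Several partial answers are known. In $1+1$ dimensions, Govaerts and Zonetti \cite{GZ} imposed the constraints as expectation values and found the value of $\Lambda$ that makes a given state physical. Discrete spectra also occur in homogeneous cosmologies \cite{Mini}, and oscillating homogeneous universes obey Bohr--Sommerfeld conditions \cite{SHU}. There the inhomogeneous modes are discarded or treated perturbatively. In $2+1$ dimensions the Chern--Simons level is quantized for a suitable gauge group \cite{Wit}, but this condition makes no reference to matter. It is absent from the usual quantization of the metric theory, which is built on contractible Teichm\"uller spaces \cite{Teich}.

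This note gives a matter dependent rule in the metric formulation of $2+1$ gravity, with all constraints imposed and with positive tensions and masses. To our knowledge it is the first such rule above two dimensions that involves no truncation. Let $\Lambda=-1/\ell^2$, and let space be bounded by $N$ walls of tension $T$ joined at particles of masses $m_i$. The rule reads
\begin{equation}
\frac{\ell}{4\pi G}\left[\pi-\sum_{i=1}^N\arcsin
\frac{\sin 4\pi Gm_i}{\sqrt{1-(8\pi GT\ell)^2}}\right]=\hbar\,(k+\sigma)\ ,
\qquad k\in\mathbb Z\ .
\label{rule}
\end{equation}
Here $\sigma=0$ without the zero-point contribution and $\sigma=N/2$ with it. Each $m_i$ may be an energy level of an arbitrary quantum system.

The rule is established in three forms. For every $N$, it is necessary for a Dirac state to be nonzero anywhere on an open set of nonsingular solutions. For three equal masses, and $\Lambda$ below a threshold, there are no other solutions, and it gives the full spectrum. For $N\ge5$, in an interval of $\Lambda$, it is necessary for the reduced phase space to be quantizable at all.

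The walls are the end-of-the-world branes of Ref.~\cite{Tak}, and their junctions are those of Ref.~\cite{MM}. Edge lengths and rapidities were used as canonical variables by 't~Hooft \cite{tH}. The idea of looking for projective spaces in the phase space comes from their occurrence in $\mathrm{PSL}(2,\mathbb R)$ character varieties \cite{DT}.

Sect.~2 defines the system and constructs its periodic solutions. Sect.~3 computes their action. Sect.~4 carries out Dirac's quantization and constructs the physical projector. Sect.~5 turns to the reduced phase space and its Gribov problem, and Sect.~6 concludes.

\section{The Gravity Coupled System}

Set $\kappa=8\pi G$. Spacetime is $M=\mathbb R\times D$, where $D$ is a disc with $N\ge3$ labelled edges. These sweep out timelike walls $W_i$, which meet along worldlines $C_i=W_i\cap W_{i+1}$, with indices taken modulo $N$. The action is
\begin{equation}
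S=\frac1{2\kappa}\int_M\!\sqrt{-g}\,(R-2\Lambda)
+\sum_i\int_{W_i}\!\sqrt{-h}\left(\frac K\kappa-T_i\right)
+\sum_i\int_{C_i}\!d\tau\left(\frac{\alpha_i}\kappa-m_i\right),
\label{action}
\end{equation}
where $K$ is the trace of the extrinsic curvature and $\alpha_i$ is the angle between the outward normals of $W_i$ and $W_{i+1}$. No boundary data are held fixed, so all diffeomorphisms preserving the walls are gauge transformations. One may also regard $M$ as the $\mathbb Z_2$ orbifold of a closed spherical universe. The field equations are \cite{Tak,MM}
\begin{equation}
R_{\mu\nu}=2\Lambda g_{\mu\nu}\ ,\qquad K_{ab}=\kappa T_i\,h_{ab}\ ,\qquad
\alpha_i=\kappa m_i\ .
\label{eom}
\end{equation}

To give a particle internal dynamics, replace $-m_i\int d\tau$ by $\int(P\,dQ-H_i(Q,P)\,d\tau)$. This is the coupling of Ref.~\cite{Gov}, with the einbein now induced by $g$. The internal variables enter the constraints only through the $H_i$. We quantize them first, assuming discrete spectra. The problem then splits into joint eigenspaces, in each of which (\ref{action}) applies with $m_i$ an eigenvalue of $\hat H_i$. We consider $0<\kappa m_i<\pi$ and $0<\kappa T_i\ell<1$, and write
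\begin{equation}
\tanh\rho_i=\kappa T_i\ell\ ,\qquad s_i=\sinh\rho_i\ ,\qquad c_i=\cosh\rho_i\ .
\end{equation}
In geometric formulas we set $\ell=1$.

Let $\mathbb R^{2,2}$ be the space of $X=(x,w)\in\mathbb R^2\times\mathbb C$ with $X\cdot X=|x|^2-|w|^2$. Anti-de Sitter space is the quadric $X\cdot X=-1$, on which
\begin{equation}
w=fe^{it}\ ,\qquad f=\sqrt{1+|x|^2}\ .
\end{equation}
Every solution has constant curvature and is simply connected. It therefore maps by a local isometry into the universal cover of the quadric, and this map is unique up to an isometry.

Along $W_i$ the outward unit normal $\nu_i$ obeys $d\nu_i=(s_i/c_i)\,dX$. Hence $n_i=c_i\nu_i-s_iX$ is a constant unit vector, and the wall lies in the hyperplane $n_i\cdot X=s_i$. The last equation in (\ref{eom}) becomes
\begin{equation}
n_i\cdot n_{i+1}=c_ic_{i+1}\cos\alpha_i-s_is_{i+1}\equiv\cos\psi_i\ ,
\label{psi}
\end{equation}
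a relation found in other coordinates in Ref.~\cite{MM}. We restrict to parameters for which (\ref{psi}) defines angles $\psi_i\in(0,\pi)$.

The vectors $n_i,n_{i+1}$ then span a positive definite plane. The two hyperplanes meet in a negative definite affine plane $F_i$, which cuts the quadric in a timelike circle winding once in $t$. We again call this circle $C_i$. We say that the configuration $(n_1,\dots,n_N)$ is \emph{regular} if
\begin{equation}
n_j\cdot X<s_j\qquad\text{for all }X\in C_i\text{ and all }j\ne i,\,i+1\ .
\label{reg}
\end{equation}
This is an open condition. Two facts justify the name.

\medskip
\emph{A regular configuration defines a nonsingular periodic universe.} Consider the region $\mathcal M$ of the quadric where $n_i\cdot X\le s_i$ for all $i$. The surface $n_i\cdot X=s_i$ is a hyperboloid ruled by null straight lines, each of which crosses $F_{i-1}$ and $F_i$ once. The annulus between $C_{i-1}$ and $C_i$ is therefore a union of segments joining these circles. The inequalities (\ref{reg}) are linear, so they persist along the segments. The $N$ annuli thus lie in $\partial\mathcal M$ and meet only along the $C_i$.

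A slice of constant $t$ is a hyperbolic plane, and the annuli cut it in a simple closed curve. In this slice each inequality with $s_i>0$ defines a metric neighbourhood of a half-plane, which is convex. So $\mathcal M$ meets the slice in a convex set $P_t$ whose boundary contains that closed curve. Hence $P_t$ is a compact polygon with exactly $N$ curved edges, for every $t$. The universal cover of $\mathcal M$ solves (\ref{eom}) for all time. It has no closed timelike curves, but its Cauchy data repeat after $\Delta t=2\pi$.

\medskip
\emph{If the wall vectors of a solution are regular, then each of its spatial slices is a slice of $\mathcal M$.} Work in the universal cover, and let $\Sigma$ be the immersed image of the slice. Its $i$th edge is a spacelike curve in the $i$th hyperboloid, running from $C_{i-1}$ to $C_i$. Such a curve meets a timelike curve at most once, so it stays between the two.

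By a partition of unity, choose a periodic timelike vector field $v$ with $dt(v)=1$ that is tangent to the faces and corners of $\mathcal M$ and equals $\partial_t$ at large $|x|$. Projection along $v$ onto $t=0$ is a local diffeomorphism on $\Sigma$, and it maps $\partial\Sigma$ homeomorphically onto $\partial P_0$. The number of preimages of a point is the winding number of $\partial P_0$ around it. So $\Sigma$ projects bijectively onto $P_0$, and is an embedded slice of $\mathcal M$.

\medskip
The $n_i$ depend continuously on the Cauchy data. The regular solutions therefore form an open subset of the space of \emph{all} solutions, parametrized by regular configurations modulo $\mathrm{SO}_0(2,2)$. They are not a truncation of the theory.

\section{The Action of One Cycle}

The symplectic potential of (\ref{action}) is the ADM potential plus the boundary term which makes the boost angle conjugate to the line element $dl$ \cite{Corner},
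\begin{equation}
\theta=\int_D\pi^{ab}\,\delta\gamma_{ab}-\frac1\kappa\oint_{\partial D}\eta\;\delta(dl)\ ,
\qquad \sinh\eta=-u\cdot\nu\ .
\label{theta}
\end{equation}
Here $\gamma_{ab}$ is the metric of the slice and $u$ its future unit normal. Write
\begin{equation}
n_i=(r_ie_i,z_i)\ ,\quad r_i=\sqrt{1+|z_i|^2}\ ,\quad
e_i=(\cos\varphi_i,\sin\varphi_i)\ ,\quad z_ie^{-it}=p_i+iq_i\ .
\end{equation}
The slices $P_t$ are totally geodesic, so $\pi^{ab}=0$. On their $i$th edge $\sinh\eta_i=q_i/c_i$, which is constant along the edge. If $L_i$ is the length of that edge, then
\begin{equation}
\theta=-\frac1\kappa\sum_i\eta_i\,dL_i\ .
\end{equation}

Time evolution is a gauge transformation, so the slices $P_t$ with $0\le t\le2\pi$ trace a closed loop inside a gauge orbit. We now compute $\oint\theta$ around this loop.

Let $V$, $A_i$ and $\tau_i$ be the spacetime volume, wall areas and proper times of one cycle. By (\ref{eom}), the action of one cycle is given by $\kappa\mathcal S=-2V+\sum_i(s_i/c_i)A_i$. The lapse $f$ obeys $\Delta f=2f$ on each slice. On the $i$th edge its outward normal derivative is $(p_i+s_if)/\sqrt{c_i^2+q_i^2}$, while the area element of the wall is $c_if\,dl\,dt/\sqrt{c_i^2+q_i^2}$. The divergence theorem and $\dot q_i=-p_i$ give
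\begin{equation}
\kappa\mathcal S=-\oint dt\sum_i\frac{p_iL_i}{\sqrt{c_i^2+q_i^2}}
=\oint\sum_iL_i\,d\eta_i=\kappa\oint\theta\ ,
\label{loop}
\end{equation}
as expected when the Hamiltonian is a sum of constraints.

To evaluate $\mathcal S$ we vary the couplings, in the manner of Schl\"afli's formula \cite{RS}. One cycle with its ends identified is a compact solution, on which the action is stationary. Along any family of regular solutions, therefore,
\begin{equation}
d\mathcal S=-\sum_i\tau_i\,dm_i-\sum_iA_i\,dT_i-\frac V\kappa\,d\Lambda\ .
\label{var}
\end{equation}
We keep $\ell=1$ and compute the first two sets of coefficients.

On $C_i$, the projection $X_\parallel$ of $X$ onto the plane of $n_i,n_{i+1}$ is constant, and the rest of $X$ runs around a circle of radius $\sqrt{1+X_\parallel^2}$. From (\ref{psi}),
\begin{equation}
1+X_\parallel^2=1+\frac{s_i^2+s_{i+1}^2-2s_is_{i+1}\cos\psi_i}{\sin^2\psi_i}
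=\frac{c_i^2c_{i+1}^2\sin^2\alpha_i}{\sin^2\psi_i}\ ,
\quad\text{so}\quad \tau_i=2\pi\frac{\partial\psi_i}{\partial\alpha_i}\ .
\end{equation}

On $W_i$, the vector $Z=X-s_in_i$ is orthogonal to $n_i$ and obeys $Z\cdot Z=-c_i^2$. Let $j=i\pm1$, and let $\psi$ be the angle between $n_i$ and $n_j$. The inequality $n_j\cdot X\le s_j$ reads
\begin{equation}
y\equiv\frac{n_j-n_i\cos\psi}{\sin\psi}\cdot Z\ \le\ b_j\equiv\frac{s_j-s_i\cos\psi}{\sin\psi}\ .
\end{equation}
The area element is $c_i\,dy\,dt'$, where $t'$ is the angle around the circles of constant $y$. The signed area between the closed geodesic $y=0$ and the corner is thus $2\pi c_ib_j$. The signed area between the two geodesics obtained for $j=i\pm1$ vanishes, because $Z\to-Z$ preserves both oriented curves and reverses the area form. Differentiating (\ref{psi}) gives $\partial\psi/\partial(\kappa T_i)=c_ib_j$. Hence
\begin{equation}
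A_i=2\pi c_i(b_{i-1}+b_{i+1})=2\pi\,\frac{\partial(\psi_{i-1}+\psi_i)}{\partial(\kappa T_i)}\ .
\end{equation}
It follows from (\ref{var}) that $\kappa\mathcal S+2\pi\sum_i\psi_i$ is constant along every family of regular solutions with $\ell=1$.

Every regular solution can be joined to a static one by such a family. For $0\le\lambda\le1$ set
\begin{equation}
n_i(\lambda)=\frac{(r_ie_i,\lambda z_i)}{\sqrt{r_i^2-\lambda^2|z_i|^2}}\ ,\qquad
s_i(\lambda)=\frac{s_i}{\sqrt{r_i^2-\lambda^2|z_i|^2}}\ ,
\end{equation}
and let the masses be defined by the resulting corner angles. Consecutive vectors still span positive definite planes, since only the negative components have been shrunk. The new inequalities at $(x,w)$ are the old ones at $(x,\lambda w)$. If $(x,w)$ lies on the new $i$th corner, then $(x,\lambda w)$ lies in $F_i$ and has square at least $-1$. It therefore lies in the disc bounded by $C_i$, where (\ref{reg}) holds by convexity. So the whole family is regular.

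At $\lambda=0$ the solution is static, and $\mathcal S=0$ by (\ref{loop}). Its slice is a Euclidean convex polygon in the $x$ plane. With the walls labelled counterclockwise, its exterior angles are $\psi_i=\varphi_{i+1}-\varphi_i$, and they add up to $2\pi$. This fixes the constant. Restoring $\ell$, we obtain for \emph{every} regular solution
\begin{equation}
\frac1{2\pi}\oint\theta=I(\Lambda)\equiv\frac\ell\kappa\Big(2\pi-\sum_{i=1}^N\psi_i\Big)\ .
\label{I}
\end{equation}
The result depends on the couplings alone. By (\ref{var}), $dI/d\Lambda=-V/2\pi\kappa<0$ wherever regular solutions exist.

\section{Dirac Quantization and the Physical Projector}

In geometric quantization \cite{Wood} a state is a section of a line bundle with connection $d-i\theta/\hbar$. The unconstrained phase space of data $(\gamma,\pi,\eta)$ is contractible, so states are single valued functions $\Psi$ and there is no flat bundle by which to twist them. On the constraint surface, Dirac's conditions say that
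\begin{equation}
d\Psi=\frac i\hbar\,\theta\,\Psi\qquad\text{along all gauge directions,}
\label{dirac}
\end{equation}
whatever polarization is imposed in addition. Transport around one cycle gives $\Psi=e^{2\pi iI/\hbar}\Psi$. \emph{A physical state therefore vanishes on all regular solutions unless}
\begin{equation}
I(\Lambda)\in\hbar\,\mathbb Z\ .
\label{int}
\end{equation}
No expansion in $\hbar$ has been made, and the tensions need not be equal.

From now on let all tensions equal $T$, and drop the index on $s$ and $c$. Then (\ref{psi}) becomes
\begin{equation}
\sin\frac{\psi_i}2=c\,\sin\frac{\kappa m_i}2\ ,\qquad c=(1-\kappa^2T^2\ell^2)^{-1/2}\ ,
\label{equal}
\end{equation}
and (\ref{int}) is (\ref{rule}) with $\sigma=0$. Each $\psi_i$ is an increasing convex function of $\ell$ on a bounded interval. Hence $I$ is bounded and strictly concave in $\ell$, and for given masses the rule has finitely many solutions.

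We assume that $\sum_i\psi_i=2\pi$ at some $\ell=\ell_0$. This holds, for instance, for $N$ equal masses $m<1/(4GN)$. At $\ell_0$ there is a regular static solution, with $z_i=0$, whose slice is a polygon circumscribed about the circle $|x|=s$. We now show that near it the theory is exactly a system of the kind studied in Ref.~\cite{Gov}.

Use $\mathrm{SO}_0(2,2)$ to set $z_1=z_2=0$ and $\varphi_1=0$, which is the rest frame of the first particle. This is always possible. The only remaining freedom is time translation, $z\to ze^{-it}$, whose generator we call $\xi$. The differences $\varphi_{i+1}-\varphi_i$ are fixed by (\ref{psi}), and we saw that they add up to $2\pi$. The regular configurations are thus an open set of solutions $z=(z_3,\dots,z_N)\in\mathbb C^{N-2}$ of the single constraint
\begin{equation}
\sum_i\arccos\frac{\cos\psi_i+\mathrm{Re}\,\bar z_iz_{i+1}}{r_ir_{i+1}}=2\pi\ .
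\label{closure}
\end{equation}
For $I\neq0$ the circle acts freely on this set. When (\ref{int}) holds, the holonomy of every orbit is trivial and (\ref{dirac}) has nonzero solutions there.

Expanding (\ref{closure}) gives $\sum_i\psi_i-2\pi=B(z)+O(|z|^4)$, where
\begin{equation}
B(z)=\sum_i\frac{2\,\mathrm{Re}\,\bar z_iz_{i+1}-(|z_i|^2+|z_{i+1}|^2)\cos\psi_i}{2\sin\psi_i}\ .
\end{equation}
For real $z$ and $\ell=\ell_0$, this is the area of a Euclidean polygon with exterior angles $\psi_i$ and support numbers $z_i$. For angles in $(0,\pi)$ with sum $2\pi$, that form has one positive and $N-3$ negative directions modulo translations \cite{BG}. Translations are removed by $z_1=z_2=0$. So $B$ is a nondegenerate Hermitian form of signature $(1,N-3)$.

Since $d\sum_i\psi_i/d\ell>0$, the constraint (\ref{closure}) defines a smooth invariant function $\ell(z)$ on a ball $U$ around the origin. We take $U$ small enough that all its points are regular. Its level sets are the constraint surfaces for the various values of $\Lambda$. Define
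\begin{equation}
J(z)=I\big|_{\ell=\ell(z)}=-\frac{\ell_0}\kappa B(z)+O(|z|^4)\ ,
\label{J}
\end{equation}
and let $\bar\theta$ be the average of $\theta$ over the circle action on $U$.

On each level set $\xi$ is a gauge direction, so $\iota_\xi d\theta=0$ there and the Lie derivative of $\theta$ is exact. On each level set, therefore, $\bar\theta$ differs from $\theta$ by an exact form and describes the same constrained system. By (\ref{I}) we have $\bar\theta(\xi)=J$, and invariance of $\bar\theta$ then gives
\begin{equation}
\iota_\xi\,d\bar\theta=-dJ\ .
\label{moment}
\end{equation}
Expand this identity to first order in $z$. The field $\xi$ is linear and invertible, and $B$ is nondegenerate. So $d\bar\theta$ is nondegenerate at the origin, where it is determined by $B$.

The equivariant Darboux theorem states that two invariant symplectic forms which agree at a fixed point of a compact group are related near that point by an equivariant diffeomorphism \cite{GS}. We use it to make $d\bar\theta$ constant, after shrinking $U$. By (\ref{moment}), $J$ is then exactly quadratic. Diagonalizing it gives canonical coordinates with $\{a_j,\bar a_{j'}\}=-i\delta_{jj'}$, in which the constraint is
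\begin{equation}
J=\sum_{j=1}^{N-3}|a_j|^2-|a_0|^2=I(\Lambda)\ .
\label{osc}
\end{equation}
This has the form of the oscillator constraint of Ref.~\cite{Gov}, with $I(\Lambda)$ in place of $\Lambda$. The one negative oscillator is the size of the universe, and the others describe its shape. The chart covers a range $|a|^2<\epsilon\,\ell_0/\kappa$, where $\epsilon>0$ depends only on the angles $\kappa m_i$. It thus holds many quanta when $\ell_0\gg G\hbar$.

In Fock space with symmetric ordering, $\hat J$ has eigenvalues $\hbar\,[\,\sum_{j\ge1}k_j-k_0+(N-4)/2\,]$, where the $k_j$ are occupation numbers. The physical projector \cite{Kla} is
\begin{equation}
\mathbb E=\lim_{\Gamma\to\infty}\frac1{2\Gamma}\int_{-\Gamma}^{\Gamma}d\beta\;
e^{-i\beta(\hat J-I(\Lambda))/\hbar}\ .
\end{equation}
For $N\ge4$ it is nonzero precisely when (\ref{rule}) holds with $\sigma=N/2$. Physical states are then confined to one eigenspace of $\hat J$, tensored with the eigenspaces of the $\hat H_i$. Fock space extends the chart to all of $\mathbb C^{N-2}$, so only its states concentrated in $U$ should be read as states of (\ref{action}). The argument for (\ref{int}) does not use this extension.

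For $N=3$ and equal masses $m<1/(12G)$ the analysis can be made global. The common angle $\psi$ increases with $\ell$. It equals $2\pi/3$ at $\ell_0$ and reaches $\pi$ at
\begin{equation}
\ell_*=\frac{\cos4\pi Gm}{8\pi GT}\ .
\end{equation}
For $\ell<\ell_0$ the Gram matrix of $n_1,n_2,n_3$ would be positive definite. This is impossible in $\mathbb R^{2,2}$, so there are no solutions at all.

For $\ell_0\le\ell<\ell_*$ put $\mu=\cos(\psi/2)$. In the rest frame of the first particle, (\ref{psi}) forces $e_3$ to be opposite to $e_1+e_2$ and $r_3=(1-2\mu^2)/\mu$. Only the phase of $z_3$ is free. On $C_1$ the vector $x$ has length $s/\mu$ and points along $e_1+e_2$, so (\ref{reg}) reads
\begin{equation}
\sqrt{r_3^2-1}\,\sqrt{\mu^2+s^2}<s\,(r_3+\mu)
\quad\Longleftrightarrow\quad 1-4\mu^2<3s^2
\quad\Longleftrightarrow\quad \sin^2\frac{\kappa m}2<\frac34\ .
\end{equation}
This is our assumption on $m$, and the other corners follow by symmetry. By Sect.~2, \emph{every} solution of the theory is then a portion of this one periodic universe.

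As $\ell$ runs from $\ell_0$ to $\ell_*$, $|z_3|$ increases from $0$ to $\infty$ and $I$ decreases from $0$ to $-\ell_*/8G$. By (\ref{moment}), $a_0=\sqrt{-J}\,\bar z_3/|z_3|$ is a global canonical coordinate, with $J=-|a_0|^2$. Hence, for all $\Lambda<-1/\ell_*^2$, the projector has rank one if
\begin{equation}
\ell\left[3\arcsin\frac{\sin4\pi Gm}{\sqrt{1-(8\pi GT\ell)^2}}-\pi\right]
=4\pi G\hbar\left(k_0+\frac12\right),\qquad k_0=0,1,2,\dots,
\end{equation}
and vanishes otherwise. There is exactly one allowed value of $\Lambda$ for each $k_0$ with $k_0+\frac12<\ell_*/(8G\hbar)$.

\section{The Reduced Phase Space Formulation}

For the triangle the reduced phase space is a single point. Quantizing that point gives one state for every $\ell$ between $\ell_0$ and $\ell_*$, so the rule is lost, as it is in the gauge fixed oscillators of Ref.~\cite{Gov}. One might suspect that the rule is peculiar to Dirac's method. For $N\ge5$ it is not.

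Take $\ell$ slightly below $\ell_0$, so that $0<I<\epsilon\,\ell_0/\kappa$. The constraint surface (\ref{osc}) contains the three-sphere
\begin{equation}
|a_1|^2+|a_2|^2=I\ ,\qquad\text{all other }a_j=0\ .
\end{equation}
Time translation acts on it as the Hopf action. The quotient is a two-sphere $\mathcal P$ of nonsingular universes, lying in a smooth open part of the full reduced phase space. Apart from one point, $\mathcal P$ is parametrized by the disc $|a_2|^2<I$ with $a_1$ real and positive. The reduced symplectic form $\omega$ therefore has the period
\begin{equation}
\int_{\mathcal P}\omega=2\pi I(\Lambda)\ .
\label{period}
\end{equation}

A line bundle with curvature $\omega/\hbar$ exists only if every period of $\omega$ lies in $2\pi\hbar\,\mathbb Z$ \cite{Wood}. So (\ref{period}) gives back (\ref{int}). With the half-form correction, the condition is shifted by half the first Chern number of the tangent bundle of the reduced phase space on $\mathcal P$. That number is the sum of the weights in (\ref{osc}), namely $(N-3)-1$, and we recover $\sigma=N/2$ modulo $1$.

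\emph{In this interval of $\Lambda$, the reduced phase space thus admits no geometric quantization unless (\ref{rule}) holds.} The conclusion does not depend on what other solutions the theory has, or on how their singularities are treated. Any line bundle on the whole space would restrict to $\mathcal P$.

The same period rules out gauge fixing. An admissible gauge would select one set of Cauchy data on each gauge orbit, smoothly in the orbit. Pulling back the globally defined potential (\ref{theta}) by this selection would make $\omega$ exact, in contradiction with (\ref{period}). Hence \emph{every} smooth gauge condition, including constant mean curvature, has a Gribov problem. The obstruction to gauge fixing and the quantization of $\Lambda$ are measured by the same number $I(\Lambda)$.

\section{Conclusions}

The quantization of the cosmological constant by matter extends to $2+1$ Einstein gravity. The mechanism is that the gauge orbits close and that their action (\ref{I}) depends only on the couplings. The relation to the one-dimensional rule is clearest at small $\kappa T\ell$, where (\ref{rule}) becomes, to order $T^2$,
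\begin{equation}
\sum_im_i+\kappa T^2\ell^2\sum_i\tan4\pi Gm_i+\frac\hbar\ell\,(k+\sigma)=\frac1{4G}\ .
\end{equation}
The energies of the particles, the walls and the oscillations must add up to the value required to close the universe, and this fixes $\ell$.

By (\ref{var}), closely spaced levels are separated by $\Delta\Lambda\simeq16\pi^2G\hbar/V$, with $V$ the spacetime volume of one cycle. This agrees with the conjugacy of $\Lambda$ and volume in unimodular gravity \cite{HT}. Here the periodicity of the volume time follows from the field equations.

The result has definite limits. It concerns $\Lambda<0$ and matter without local field degrees of freedom. For $N\ge4$ we have not quantized the solutions that violate (\ref{reg}), and the operator description is local in phase space, although (\ref{int}) holds on all regular solutions. The couplings in (\ref{rule}) are those of the classical action, and another quantization scheme could renormalize them. Finally, in four or more dimensions gravitons need not share the period of the background, so the gauge orbits need not close. That case remains open.

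\end{document}
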